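\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{Classical groups with uniform domination number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Harper determined the finite simple classical groups with uniform domination number two, outside an explicit family, and estimated the probability that two conjugate elements form a total dominating set. We give a simpler proof of their theorem. The class-by-class fixed point ratio estimates are replaced by a count of the structures preserved by two subfields of a matrix algebra, and no machine computation is needed.
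\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-abelian finite simple group. A subset $S$ of $G$ is a \emph{total dominating set} (TDS) if every nontrivial element generates $G$ together with some member of $S$. Guralnick and Kantor \cite{GK} proved that some conjugacy class is a TDS. This led Burness and Harper \cite{BH1} to define the \emph{uniform domination number} $\gamma_u(G)$ as the least size of a TDS contained in one class. It is always at least $2$. Write $P(G,s,2)$ for the probability that two random conjugates of $s$ form a TDS, and $P_2(G)$ for its maximum over $s \in G$. Thus $\gamma_u(G)=2$ exactly when $P_2(G)>0$.

The central problem of the sequel \cite{BH2} is to decide when $\gamma_u(G)=2$, and we reprove its main theorem on classical groups. Put
\[
\mathcal{C}=\{{\rm PSp}_{2m}(q): m\geqslant 5,\ mq \text{ odd}\}\cup\{{\rm P}\Omega^{\pm}_{2m}(q): m\geqslant 4 \text{ even}\}.
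\]

\begin{theorem}\label{main}
Let $G \notin \mathcal{C}$ be a finite simple classical group. Then $\gamma_u(G)=2$ if and only if
\begin{itemize}
\item[(a)] $G=\LL_2(q)$ with $q\geqslant 11$ odd; or
\item[(b)] $G=\LL_n^\e(q)$ with $n$ odd, and $G\ne \LL_3(2),\LL_3(4),\UU_3(3),\UU_3(5)$.
\end{itemize}
In case {\rm (b)} we have $P_2(G)>\frac12$, except that $P_2(\UU_5(2))=\frac{605}{1728}$, and $P_2(G)\to 1$ as $|G|\to\infty$.
\end{theorem}

\begin{remk}
We comment on the statement and its proof.
\begin{itemize}
\item[(a)] Theorem \ref{main} is \cite[Theorem 6(ii),(iii)]{BH2} in full. Part (i) of that theorem is a bound quoted there from \cite{BH1}. We use no result of either paper.

\item[(b)] The longest step in the original proof concerns composite odd $n$. It bounds fixed point ratios for each type of element of prime order, using the machinery of \cite{Bur}, with a separate analysis for $n=9$. We observe that an element normalising two subfields either moves one of them or shows that they do not generate the full matrix algebra. Three short counts then suffice (Lemma \ref{composite}). Linear algebra also replaces the appeals to \cite{BGS,GG} and to {\sc Magma}.

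\item[(c)] The link with bases, the choice of Singer cycles and the idea of Lemma \ref{small} come from \cite{BH1,BH2}. The count in Lemma \ref{prime} follows \cite{BGiu,BH2}, and our union bounds descend from \cite{LSh}. Invariant subspaces and commuting fields are the familiar obstructions to generating a matrix algebra; see \cite{KMP,SS}. The specialisation arguments in Lemmas \ref{even} and \ref{symp} are elementary versions of generic stabiliser arguments in \cite{BGS,GG}.

\item[(d)] Lemma \ref{orth} covers two cases passed over in \cite{BH2}. These are the irreducible elements of ${\rm P}\Omega^-_{2m}(q)$ with $m$ odd, and a case caused by the triviality of $\Omega_2^+(q)$ for $q\leqslant 3$.

\item[(e)] Corollary 7 of \cite{BH2} combines Theorem \ref{main} with results on the other simple groups, which we do not reprove. Its argument for $E_7(q)$ needs repair. The torus of order $(q^3-1)(q^4-q^2+1)/(2,q-1)$ used there lies in a Levi subgroup of type $E_6$, so the proof of Lemma \ref{thick} gives $P(G,s,2)=0$ for its elements.
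\end{itemize}
\end{remk}

\noindent\textbf{Notation.} We follow \cite{KL}. The natural module $V$ has dimension $n$ over $E$, where $E=\F_{q^2}$ for unitary groups and $E=\F_q$ otherwise. We may assume that $n\geqslant 3$ for unitary groups, that $n\geqslant 4$ and $(n,q)\ne(4,2)$ for symplectic groups, and that $n\geqslant 7$ for orthogonal groups, with $q$ odd if $n$ is odd. Elements of $G$ act on $V$ through chosen lifts.

\section{Methods}

A pair $\{s,t\}$ is a TDS exactly when every maximal subgroup containing $s$ intersects trivially every maximal subgroup containing $t$. Call a proper subgroup \emph{thick} if it intersects each of its conjugates nontrivially. If $s$ lies in a thick subgroup then $P(G,s,2)=0$. So we can prove $\gamma_u(G)\geqslant 3$ by placing every element in one.

\begin{lem}\label{thick}
A proper subgroup $H$ is thick if $|H|^2>|G|$, or if it is a maximal parabolic subgroup.
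\end{lem}

\begin{proof}
The first assertion is clear. For the second, the Bruhat decomposition reduces us to $H\cap H^w$ with $w$ in the Weyl group. In rank at least two, $H$ contains a pair of opposite root subgroups, and $H^w$ contains one of them. In rank one, the intersection contains a Cartan subgroup, which is nontrivial.
\end{proof}

Let $Q$ be a nondegenerate quadratic form with polar form $B$. For singular $v\ne0$ and $w\in v^\perp\setminus\langle v\rangle$, the Eichler transformation
\[
T_{v,w}\colon x\mapsto x+B(x,v)w-B(x,w)v-Q(w)B(x,v)v
\]
is a nontrivial unipotent element of $\Omega(V)$ acting trivially on $\langle v,w\rangle^\perp$ (see \cite[Chapter 11]{Tay}).

\begin{lem}\label{small}
The stabiliser of a subspace $U$ of dimension $\ell>0$ is thick if $G$ is unitary and $n-2\ell\geqslant 2$, or if $G$ is orthogonal and $n-2\ell\geqslant 3$.
\end{lem}

\begin{proof}
Let $W$ be an image of $U$. Then $Y=(U+W)^\perp$ is large enough to contain a singular vector $v\neq 0$. A unitary transvection along $v$, or $T_{v,w}$ with $w\in Y\cap v^\perp$, fixes $U+W$ pointwise.
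\end{proof}

Suppose $s$ lies in no proper parabolic subgroup, and let $\ell$ be the least dimension of a nonzero $s$-invariant subspace. In the linear case $\ell=n$. In the other cases, considering radicals shows that either $G$ is orthogonal and $\ell=1$, or $V$ is an orthogonal sum of nondegenerate $s$-irreducible subspaces. These summands have odd dimension in the unitary case, and even dimension and minus type in the orthogonal case \cite{Hup}. If $s$ is irreducible then $E[s]$ is a field of degree $n$ over $E$. In the presence of a form, the adjoint map is its automorphism of order two.

\section{Two-dimensional linear groups}

\begin{prop}\label{l2}
For $q\geqslant 4$, we have $\gamma_u(\LL_2(q))=2$ if and only if $q\geqslant 11$ is odd.
\end{prop}

\begin{proof}
We use Dickson's list of subgroups. Let $q\geqslant 11$ be odd. An element of order $(q+1)/2$ lies in a unique maximal subgroup, $H=D_{q+1}$. If $H\cap H^g\ne1$ then this intersection contains an involution, since a common nontrivial element of odd order forces $H^g=H$. All involutions of $G$ are conjugate, so this event has probability at most $i(H)^2/i(G)$, where $i$ counts involutions. The bound is $(q+1)/2q$ if $q\equiv1\pmod4$ and $(q+3)^2/(2q(q-1))$ otherwise. Both are less than $1$.

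If $q$ is even, an element lying in no Borel subgroup lies in some $H=D_{2(q+1)}$. Each of the $q+1$ involutions of $H$ lies in $q/2$ conjugates of $H$, and distinct conjugates share at most one involution. So $H$ meets $1+(q+1)(q/2-1)=|G:H|$ conjugates nontrivially and is thick. This also covers $\LL_2(5)\cong\LL_2(4)$. For $q=7$ and $9$, an element lying in no Borel subgroup lies in a copy of $S_4$ or $A_5$ respectively, and Lemma \ref{thick} applies.
\end{proof}

\section{Classical groups}

\subsection{Lower bounds}

Throughout this subsection $s$ lies in no proper parabolic subgroup, and we seek a thick subgroup containing it.

\begin{lem}\label{even}
If $G=\LL_n^\e(q)$ with $n=2m\geqslant4$, or $G$ is one of $\LL_3(4)$, $\UU_3(3)$, $\UU_3(5)$, then $\gamma_u(G)\geqslant3$.
\end{lem}

\begin{proof}
In the three named groups, $s$ lies in a copy of $\LL_3(2)$, $\LL_2(7)$ or $A_7$ respectively \cite{At}, and Lemma \ref{thick} applies.

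Let $n=2m$. If $\e=+$, let $H$ be the image in $G$ of the centraliser of the quadratic subfield $K$ of $\F_q[s]$. If $\e=-$, Lemma \ref{small} lets us assume that $V$ is an orthogonal sum of two irreducible $m$-spaces, with $m$ odd, and we let $H$ be the stabiliser of both. For $\UU_6(2)$, this makes $s$ a $3$-element, so it lies in a thick subgroup $\UU_4(3){:}2$ of index $1408$ \cite{At}. Set this group aside.

Over $\bar\F_q$, each of $H$ and $H^g$ is defined by a decomposition into two $m$-spaces. Let $C$ be the algebra stabilising all four spaces. In general position they have the form $X\oplus0$, $0\oplus X$, and the graphs of $1$ and of some $a\in\GL(X)$. Then $C$ is the centraliser of $a$ in ${\rm End}(X)$. The solution space of a linear system cannot drop in dimension under specialisation, so $\dim C\geqslant m$ always.

The connected group $C^\times$ is stable under the Frobenius map defining $\GL_n^\e(q)$. We need a nonscalar element of determinant $1$ in its group $S$ of fixed points. If $C^\times$ is not a torus, $S$ contains a nontrivial unipotent element. Otherwise $C\cong\bar\F_q^{\,j}$ with $j\geqslant m$, and
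\[
|S|=\prod(q^i-\e^i),
\]
where $i$ runs over the cycle lengths of Frobenius on the $j$ factors. We are done if $|S|>(q-\e)^2$. For $\e=-$ this follows from $|S|\geqslant(q^2-1)^{m/2}$. For $\e=+$ it holds if some $i$ exceeds $1$.

In the remaining case, $V$ is a direct sum of $j\geqslant m$ subspaces invariant under $K$ and $K^g$, so each is a plane. If $q$ is odd, take $-1$ on one plane and $1$ on the rest. If $q>2$ is even, take scalars $\lambda,\lambda^{-1},1,\dots,1$ with $\lambda\ne1$. If $q=2$ then $K$ and $K^g$ commute, since $M_2(\F_2)$ has only one subfield of order $4$. Then $K$ would embed in the $\F_2$-form $\F_2^{\,j}$ of $C$, which is impossible.
\end{proof}

\begin{lem}\label{symp}
If $G={\rm PSp}_{2m}(q)\notin\mathcal C$, then $\gamma_u(G)\geqslant3$.
\end{lem}

\begin{proof}
If $q$ is even, every element lies in a subgroup ${\rm O}^\pm_{2m}(q)$, by Dye \cite{Dye}. The index is at most $q^{2m}<|G|^{1/2}$, so this subgroup is thick.

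Let $q$ be odd. If $s$ is reducible, it lies in the image $H$ of some $\Sp_a(q)\times\Sp_{2m-a}(q)$. If $s$ is irreducible and $m$ is even, it centralises a self-adjoint quadratic subfield and lies in the image $H$ of $\Sp_m(q^2)$. Since $0.87<|\Sp_{2j}(q)|/q^{2j^2+j}<1$, both cases give $|H|^2/|G|>q^m/4>1$.

It remains to take $m=3$ and $s$ irreducible. Then $s$ centralises a self-adjoint cubic field $K=\F_q[a]$. We show that $N_G(K)$ is thick. Let $L=\F_q[b]$ be a conjugate of $K$.

We claim that some nonzero skew-adjoint $y$ commutes with $a$ and $b$. This is a linear problem, so we may extend scalars and split $V$ into the three orthogonal eigenplanes of $a$. The diagonal blocks of $b=(b_{ij})$ are scalars, and $b_{ji}$ is the adjoint of $b_{ij}$. So we need traceless matrices $y_1,y_2,y_3$, not all zero, with $y_ib_{ij}=b_{ij}y_j$ for $ij=12,23,31$. When these three blocks are invertible, any nonzero traceless $y_1$ commuting with $b_{12}b_{23}b_{31}$ gives a solution. The claim follows by specialisation.

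Now $y\in\mathfrak{sl}_2(K)$, so $y^2\in K$. If $y^2\ne\lambda^2$ for some $\lambda\in\F_q^\times$, then $(\lambda+y)(\lambda-y)^{-1}$ is a nonscalar isometry centralising $K$ and $L$.

Otherwise $q=3$ and $y^2=1$. The two eigenspaces of $y$ are totally isotropic, and the stabiliser of this pair is $X\cong{\rm Aut}(\LL_3(3))$. Let $u$ be the isometry preserving both eigenspaces and agreeing on the first with an element of order $13$ in $K$. Then $K=\F_3[u+u^{-1}]$, so $N=N_X(\langle u\rangle)=13{:}6$ normalises $K$. Likewise some $X$-conjugate of $N$ normalises $L$.

Each of the $13$ involutions of $N$ has centraliser of order $48$ in $X$, and so fixes $8$ of the $144$ points of $X/N$. Two of them have just one common fixed point. This leaves $144-(1+13\cdot7)=52$ points, too few for a regular $N$-orbit. Hence $N$ meets every $X$-conjugate nontrivially.
\end{proof}

The orthogonal groups over $\F_2$ need one more observation.

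\begin{lem}\label{pencil}
Let $X=U\oplus W$ be a nondegenerate quadratic space over $\F_2$, with $U$ nondegenerate and $W$ nondegenerate of minus type. Then a nontrivial isometry of $X$ stabilises $U$ and $W$.
\end{lem}

\begin{proof}
Let $\phi\colon W\to U$ be the orthogonal projection and put $Q'=Q\circ\phi$. It suffices to find $1\ne h\in{\rm O}(W)$ preserving $Q'$ and $\ker\phi$. Indeed, Witt's lemma then gives $g\in{\rm O}(U)$ with $g\phi=\phi h$, and $g\oplus h$ is an isometry. If $\dim\ker\phi\geqslant2$, take a reflection or Eichler transformation defined by vectors of $\ker\phi$. So assume $\dim\ker\phi\leqslant1$.

Write the polar form of $Q'$ as $B(zx,y)$. The primary components of $z$ are orthogonal for both forms, and one of them has minus type for $Q$. This component is obtained by taking traces from a generalised eigenspace $W_t$ over $k=\F_2(t)$, so $W_t$ has minus type too. We construct $h$ on $W_t$ and extend it by the identity on the other components.

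On $W_t$, put $Q_0=Q'+tQ$ and $z_0=z+t$, so that $z_0$ is nilpotent. The space $\ker z_0$ is the radical of the polar form of $Q_0$, and has positive even dimension. It therefore contains $v\ne0$ with $Q_0(v)=0$. If $t=0$ and $\ker\phi\ne0$, choose $v\in\ker\phi$. Our $h$ will fix $v$, and hence will preserve $\ker\phi$.

If $Q(v)\ne0$, take the reflection in $v$. Otherwise $\dim W_t\geqslant4$, and the kernel $R$ of $z_0$ on $v^\perp/\langle v\rangle$ again has positive even dimension. For $w\in R$ write $z_0w=\lambda(w)v$. The map $\lambda+Q_0\colon R\to k$ is additive, so it vanishes at some $w\ne0$. Since
\[
Q_0(T_{v,w}x)=Q_0(x)+B(x,v)^2(\lambda(w)+Q_0(w)),
\]
we may take $h=T_{v,w}$.
\end{proof}

\begin{lem}\label{orth}
If $G\notin\mathcal C$ is orthogonal, then $\gamma_u(G)\geqslant3$.
\end{lem}

\begin{proof}
If $\ell=1$, as it must be when $n$ is odd, apply Lemma \ref{small}. So let $n=2m$ with $m\geqslant5$ odd, and let $\ell$ be even. If $\ell=n$, then $s$ centralises a quadratic subfield on which the adjoint map is nontrivial. Thus $s$ lies in the image $H$ of ${\rm GU}_m(q)\cap\Omega(V)$. This intersection has order at least $q^{m^2}/2$, so $|H|^2/|G|\geqslant q^m/4>1$.

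By Lemma \ref{small}, only $\ell=m-1$ remains. Here $V$ has two irreducible summands, so it has plus type. Let $U$ be the smaller summand, let $W$ be an image of $U$, and put $X=U+W$ and $Y=X^\perp$. If $\dim Y\geqslant3$ or $Y$ is degenerate, an Eichler transformation fixes $X$ pointwise. Otherwise $Y$ is a nondegenerate plane, and $\Omega(Y)$ supplies a suitable element unless $Y$ has plus type and $q\leqslant3$.

In that case $X$ has plus type and dimension divisible by $4$. For $q=3$, use $-1_X\oplus1_Y\in\Omega(V)$. For $q=2$, use Lemma \ref{pencil}, multiplying by the reflection of $Y$ if necessary to land in $\Omega(V)$. So the stabiliser of $U$ is thick.
\end{proof}

\subsection{Linear and unitary groups of odd dimension}

Let $G\ne\UU_5(2)$ be as in Theorem \ref{main}(b). Put $\Gamma=\GL_n^\e(q)$ and $Z=Z(\Gamma)$. Let $s$ be a Singer cycle, that is, an irreducible element of $G$ of largest order. For each prime $k$ dividing $n$, let $K_k$ be the subfield of $E[s]$ of degree $k$ over $E$. Its centraliser in $\Gamma$ is $C_k=\GL^\e_{n/k}(q^k)$, and its normaliser is $N_k=C_k.k$.

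As in \cite{BH2}, we use Bereczky's theorem \cite{Ber}: in these groups, each maximal subgroup containing $s$ is the normaliser of a subfield $K$ of ${\rm End}(V)$ of prime degree $k$ over $E$. The element $s^k$ centralises $K$, and is irreducible by Zsigmondy's theorem. Hence $K\subseteq E[s^k]=E[s]$, so $K=K_k$. Also $s^G=s^\Gamma$, since the determinant maps $C_\Gamma(s)$ onto $\det\Gamma$.

\begin{lem}\label{prime}
If $n$ is prime, then $P(G,s,2)>\frac12$, and $P(G,s,2)\to1$ as $|G|\to\infty$.
\end{lem}

\begin{proof}
The only maximal overgroup is $H=T{:}n$, where $T=\langle s\rangle$ has order $(q^n-\e)/((q-\e)d)$ and $d=(n,q-\e)$. This order is prime to $n$, and each nontrivial element of $T$ has centraliser $T$. So two distinct conjugates of $H$ meet trivially or in a subgroup of order $n$. There are $|T|$ such subgroups $\langle y\rangle$ in $H$, each lying in $\nu=|N_G(\langle y\rangle)|/n$ conjugates of $H$. Therefore
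\begin{equation}\label{frob}
1-P(G,s,2)=\frac{1+|T|(\nu-1)}{|G:H|}\leqslant\frac{(n-1)|C_G(y)||T|^2}{|G|}.
\end{equation}
A lift $\hat y$ permutes the eigenlines of $s$ cyclically, so it is regular and
\[
|C_G(y)|\leqslant|C_{{\rm SL}^\e_n(q)}(\hat y)|\leqslant(q+1)^{n-1}.
\]
Using $|T|\leqslant2q^{n-1}/d$ and $|G|\geqslant q^{n^2-1}/(2d)$, we bound \eqref{frob} by
\[
8(n-1)\left(\frac{q+1}{q^{n-1}}\right)^{n-1}.
\]
This tends to $0$, and is less than $\frac12$ if $n\geqslant5$ or $q\geqslant7$. For $\LL_3(5)$ and $\UU_3(4)$, the exact values of $|T|$ and $|G|$ give a bound below $\frac15$. For $\LL_3(3)$ we have $|C_G(y)|=9$ and $\nu=6$, so \eqref{frob} equals $\frac{11}{24}$.
\end{proof}

For the composite case, write $[j]_k=|\GL^\e_j(q^k)|$. The product formula for this order shows that $[j]_k/q^{kj^2}$ lies in the following intervals:
\begin{equation}\label{orders}
\begin{array}{c|cc}
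 & k=1 & k\geqslant3\\ \hline
\e=+ & (1/4,\,1] & (0.85,\,1]\\
\e=- & [1,\,3/2] & [1,\,9/8]
\end{array}
\end{equation}

\begin{lem}\label{composite}
If $n$ is composite, then $P(G,s,2)>\frac12$, and $P(G,s,2)\to1$ as $|G|\to\infty$.
\end{lem}

\begin{proof}
Fix prime divisors $k,l$ of $n$. Put $K=K_k$ and $L=K_l^g$, with $g\in\Gamma$ random. Suppose some $x\in\Gamma$ of prime order modulo $Z$ normalises both fields. Then one of the following holds:
\begin{itemize}
\item[(A)] $K$ and $L$ have a common invariant subspace other than $0$ and $V$;
\item[(B)] $K$ and $L$ both commute with a conjugate of some $K_r$;
\item[(C)] $x$ acts nontrivially on $K$ or on $L$.
\end{itemize}
Indeed, if (A) and (C) fail, then the algebra commuting with $K$ and $L$ contains $x$, and is a field by the theorems of Schur and Wedderburn. It is closed under adjoints when $\e=-$. Any of its subfields of prime degree $r$ over $E$ is conjugate to $K_r$.

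\medskip
\noindent\emph{Case} (A). Take a common invariant subspace of least dimension $d$. Then $k$ divides $d$. If $\e=-$, the subspace is totally singular or nondegenerate, and $d\leqslant n/2$. So it lies in one of at most $n/3$ orbits $\mathcal O$ of $\Gamma$. Their sizes are as follows.
\[
\begin{array}{lll}
 & |\mathcal O| & e\\ \hline
\text{linear} & [n]_1/(q^e[d]_1[n-d]_1) & d(n-d)\\
\text{totally singular} & [n]_1/(q^e|\GL_d(q^2)|[n-2d]_1) & d(2n-3d)\\
\text{nondegenerate} & [n]_1/([d]_1[n-d]_1) & 2d(n-d)
\end{array}
\]
In each case $e\geqslant3(n-3)$ and $|\mathcal O|\geqslant\frac49q^e$. The $K$-invariant members of $\mathcal O$ are the subspaces of the same kind in the $K$-space $V$. They are counted by the same formula with $(n,d,q)$ replaced by $(n/k,d/k,q^k)$, so by \eqref{orders} there are at most $\frac43q^{e/k}$ of them. The same holds for $L$. Some member of $\mathcal O$ is therefore invariant under both fields with probability at most
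\[
\tfrac43q^{e/k}\cdot\tfrac43q^{e/l}/|\mathcal O|\leqslant4q^{-e/3}.
\]
Hence (A) has probability at most $\frac43nq^{3-n}$.

\medskip
\noindent\emph{Case} (B). Fix $r$, and let $\mu_k$ be the number of conjugates of $K_r$ commuting with $K_k$. The probability for this $r$ is at most $\mu_k\mu_l/|\Gamma:N_r|$. Each such conjugate is generated by an element of $C_k$, so $\mu_k\leqslant|C_k|$, and \eqref{orders} gives the bound
\[
4r\,q^{n^2(1/k+1/l+1/r-1)}.
\]
The values of $r$ with $(k,l,r)\ne(3,3,3)$ thus contribute at most $4nq^{-2n^2/15}$ in total.

Let $k=l=r=3$ and $m=n/3$. Fix a generator $\alpha$ of $K$ over $E$ lying in $\F_{q^3}$. A conjugate of $K$ commuting with $K$ is generated by a $K$-linear map with the same minimal polynomial over $E$ as $\alpha$. This map is determined by its three eigenspaces in $V=K^m$. These may be zero, and are orthogonal if $\e=-$. Summing over their dimensions,
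\[
\mu_3\leqslant\sum_{a+b+c=m}\frac{[m]_3}{[a]_3[b]_3[c]_3}\leqslant1.7\binom{m+2}{2}q^{2m^2}\leqslant\frac{n^2}{4}q^{2n^2/9}.
\]
Since $|\Gamma:N_3|\geqslant q^{2n^2/3}/12$, the contribution is at most $n^4q^{-2n^2/9}$.

\medskip
\noindent\emph{Case} (C). Suppose $x$ acts nontrivially on $K$, and put $m=n/k$. Passing to a power, we may assume that $x$ induces a fixed generator of ${\rm Gal}(K/E)$. Also $x^k=\lambda\in Z$. Over $\bar\F_q$, the element $x$ permutes the $k$ eigenspaces of $K$ cyclically. For given $\lambda$, such elements form one orbit under $(\GL_m)^k$, with connected stabiliser $\GL_m$. By the Lang--Steinberg theorem, at most $[m]_k/[m]_1$ of them lie in $\Gamma$. Summing over $\lambda$ and dividing by $|Z|$, we obtain the same bound for the number of choices of $x$ up to scalars.

The space $V$ is free of rank $m$ over $E[x]$, so the centraliser of $x$ has dimension $n^2/k$. Modulo its unipotent radical, $C_\Gamma(x)$ is a product of at most $k$ general linear or unitary groups. Thus $|C_\Gamma(x)|\leqslant q^{n^2/k}$ if $\e=+$, and $|C_\Gamma(x)|\leqslant(3/2)^kq^{n^2/k}$ if $\e=-$. A given $x$ normalises $L$ with probability at most $|N_l|/|x^\Gamma|$. So the total is at most
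\[
\frac{[m]_k}{[m]_1}\cdot\frac{|N_l||C_\Gamma(x)|}{[n]_1}\leqslant c\,l\,q^{n^2(1/l-(1-1/k)^2)},
\]
where $c=16$ if $\e=+$ and $c=\frac{81}{64}(3/2)^k$ if $\e=-$. For $3\leqslant k,l\leqslant n/3$ this is largest at $k=l=3$, so it is at most $48q^{-n^2/9}$. Interchanging $K$ and $L$ doubles the bound.

\medskip
If $n$ has $\omega$ distinct prime divisors, we conclude that
\[
1-P(G,s,2)\leqslant\omega^2\left(\tfrac43nq^{3-n}+4nq^{-2n^2/15}+n^4q^{-2n^2/9}+96q^{-n^2/9}\right).
\]
For $n=9$ this is less than $0.43$. For $n\geqslant15$ it is less than $0.04$, since $\omega\leqslant\log_3n$. It tends to $0$ as $|G|\to\infty$.
\end{proof}

The last lemma replaces a machine calculation in \cite{BH2}.

\begin{lem}\label{u5}
We have $P_2(\UU_5(2))=\frac{605}{1728}$.
\end{lem}

\begin{proof}
Let $G=\UU_5(2)$. A reducible element lies in a parabolic subgroup or fixes a nondegenerate $1$-space, so it lies in a thick subgroup. An irreducible element has order $11$ and a unique maximal overgroup $H=\LL_2(11)$, of index $20736$ \cite{At}. Let $f(S)$ be the number of conjugates of $H$ containing $S\leqslant H$. By M\"obius inversion in the subgroup lattice of $H$,
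\[
20736\,P_2(G)=\sum_{S\leqslant H}\mu(1,S)f(S).
\]
Clearly $f(S)=1$ if $11$ divides $|S|$. For the other subgroups we determine $V|_S$.

The Brauer character of $V$ takes the values $-1$ and $0$ on elements of $H$ of orders $3$ and $5$. This determines the restrictions to $3$, $5$, $S_3$ and $D_{10}$, which are semisimple. The central involution of $D_{12}$ acts nontrivially, so $V|_{D_{12}}$ is the sum of a trivial module and a projective module of dimension $4$. This also gives the restrictions to $2$ and $6$.

The restriction to $A_5$ has composition factors $1,2,2'$. It has no trivial submodule or quotient, because neither $V$ nor its dual occurs in the permutation modules of degree $11$. So it is uniserial with $1$ in the middle. There are just two such modules, namely those induced from the nontrivial linear characters $\theta$ of $A_4$. By Mackey's formula, $V|_{A_4}$ is the sum of $\theta$ and the projective cover of $\bar\theta$, and $V|_{2^2}$ is the sum of a trivial and a regular module.

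By Lang--Steinberg, two embeddings of $S$ with isomorphic modules are conjugate in ${\rm GU}_5(2)=3\times G$. Hence the $n_S$ subgroups of $H$ isomorphic to $S$ are $G$-conjugate, and $f(S)=n_S|N_G(S)|/660$. Moreover $N_G(S)$ induces all automorphisms of $S$, except for $A_4$ and $A_5$, where it induces only the inner ones. Finally $3|C_G(S)|=2^ju$, where $j$ is the dimension of the radical of ${\rm End}_S(V)$ and $u$ is the order of the unitary group of its semisimple quotient. We obtain:
\[
\begin{array}{c|cccccccccc}
S&2&3&5&2^2&6&S_3&D_{10}&A_4&D_{12}&A_5\\ \hline
n_S&55&55&66&55&55&110&66&55&55&22\\
\mu(1,S)&-1&-1&-1&2&1&3&5&4&-6&-60\\
j&8&0&0&5&2&0&0&1&1&0\\
u&54&972&45&9&27&54&9&9&9&3\\
f(S)&384&54&6&48&6&18&6&6&6&2
\end{array}
\]
These subgroups contribute $-14256$. The subgroups $1$, $11$, $11{:}5$ and $H$ contribute $20736-12+132+660$. The sum is $7260$, and $7260/20736=605/1728$.
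\end{proof}

\section{Proof of Theorem \ref{main}}

Proposition \ref{l2} deals with $\LL_2(q)$, and hence with $\LL_3(2)\cong\LL_2(7)$. Lemmas \ref{even}, \ref{symp} and \ref{orth} give $\gamma_u(G)\geqslant3$ for every other $G\notin\mathcal C$ not listed in (b). For the groups in (b), Lemmas \ref{prime}, \ref{composite} and \ref{u5} establish the assertions about $P_2(G)$. In particular $P_2(G)>0$, so $\gamma_u(G)=2$. \qed

\end{document}
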